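\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Avoidance coupling of $n-O(\log n)$ random walks]{Avoidance coupling of $n-O(\log n)$ random walks on the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how many walkers can take turns moving on the complete graph with $n$ vertices without ever meeting, if each of them must perform a simple random walk. We show that the answer is $n-\Theta(\log n)$, with or without loops. The upper bound is due to Bates and Sauermann, while earlier constructions left at least half of the vertices empty. We regard each walker as a partial observation of a non-Markovian jump process, estimate its transition probabilities in its own filtration, and then correct them exactly.
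\end{abstract}
\maketitle

\noindent\textbf{AMS 2020:} 60J10, 60G35, 60C05, 05C81.

\section{Introduction}

This paper deals with a coupling problem on the complete graph $K_n$. Several walkers move one at a time, in cyclic order. Each of them, observed alone, must be a simple random walk, and no two may ever occupy the same vertex. Such a joint law is called an \emph{avoidance coupling}. Writing $\kappa(n)$ for the largest possible number of walkers, we determine the order of $n-\kappa(n)$, the number of vertices that must stay empty. Our coupling has two features:
\begin{itemize}
\item Moves depend on a long hidden history, in which the early returns of each walker to a vertex are arranged in advance.
\item A move is uniform only after projection on the filtration of the walker who makes it. This projection is first made almost uniform, and the remaining error is then removed.
\end{itemize}

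\subsection{Motivation and literature review}
Avoidance couplings were introduced by Angel, Holroyd, Martin, Wilson and Winkler \cite{AHMWW}. They constructed couplings of about $n/2$ walkers for special values of $n$, Markovian couplings of order $n/\log n$ walkers for every $n$, and couplings of $\lfloor n/4\rfloor$ walkers on the graph with loops $K_n^*$. Feldheim \cite{F} proved that $\kappa(n)$ is monotone and that $\kappa(n)\ge\lceil n/4\rceil$. Other graphs are studied by Infeld \cite{I} and by Bates and Podder \cite{BP}.

In the other direction, Bates and Sauermann \cite[Theorem 1.2]{BS} showed that for $n\ge3$ an avoidance coupling on $K_n$ or $K_n^*$ has at most $\lceil n-\log n\rceil$ walkers. Thus $n-\kappa(n)$ was known to lie between roughly $\log n$ and $3n/4$. Even the first order of $\kappa(n)$ was undecided: see \cite[Section 9]{AHMWW}, and \cite{BP}, where a bound $\kappa(n)\le cn$ with $c<1$ is considered plausible.

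Our point of view has a parallel in the work of Bandini, Calvia and Colaneri \cite{BCC} on filtering of pure jump processes with predictable jump times and path-dependent characteristics. They take the entire history of the signal as the hidden state, and obtain the law of an observed jump at a predictable time by integrating the path-dependent jump kernel against the filter of that history. Our problem runs in reverse: the law of the observed jumps is prescribed, and the signal is to be designed. Since our jump times are deterministic, the relation takes the elementary form \eqref{eq:proj} below.

\subsection{Main results and structure of the paper}
Our main result, Theorem \ref{th:main}, states that there is an absolute constant $c_0$ such that
\[
n-c_0\log n\le\kappa(n)\le\lceil n-\log n\rceil,\qquad n\ge3,
\]
and that the same holds on $K_n^*$. In particular $\kappa(n)/n\to1$, and the bound of Bates and Sauermann is sharp up to the constant in front of the logarithm. We do not determine this constant, and we make no claim about Markovian couplings.

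Section \ref{sec:model} describes the model, in which walkers read cards from a slowly shuffled deck. In Section \ref{sec:access} we choose the places that they read. In Section \ref{sec:filter} we show that each walker then sees almost a simple random walk, whatever its past. Section \ref{sec:exact} removes the error. Two technical proofs are given in the Appendix.

\subsection{Notation}
Logarithms are natural. Constants implicit in $O(\cdot)$, $\Theta(\cdot)$ and $\asymp$ are absolute, as is $c>0$ in lower bounds. In all proofs $n$ is sufficiently large. Intervals are intervals of integers, and $x_{<t}=(x_0,\dots,x_{t-1})$. The symmetric group of a set $D$ is $\Sym(D)$.

\section{The model}\label{sec:model}

\subsection{Preliminaries}
A family of processes $(X^i_t)_{t\ge0}$, $1\le i\le k$, is \emph{collision-free} if almost surely
\[
X_t^i\ne X_t^j\quad\text{and}\quad X_{t+1}^i\ne X_t^j,\qquad t\ge0,\ i<j.
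\]
It is an avoidance coupling on $K_n$ if moreover, for all $i$ and $t\ge1$, the law of $X_t^i$ given $X^i_{<t}$ is uniform on the $n-1$ vertices other than $X_{t-1}^i$. On $K_n^*$ this law is required to be uniform on all $n$ vertices.

Let $Y_t$ be a function of the history $\mathbf X_t$ of a hidden process up to time $t$, and put $R_t(\mathbf X_{t-1};y)=\PP(Y_t=y\mid\mathbf X_{t-1})$. If the filter $\Pi_{t-1}$ is the law of $\mathbf X_{t-1}$ given $Y_{<t}$, then
\begin{equation}\label{eq:proj}
\PP(Y_t=y\mid Y_{<t})=\Pi_{t-1}\bigl(R_t(\cdot\,;y)\bigr).
\end{equation}
This corresponds to the predictable-jump part of the compensator in \cite[Proposition 5.1]{BCC}. We must make \eqref{eq:proj} uniform for $k$ observations of one signal at once.

We shall use the following theorem of Haxell \cite{H}.

\begin{theorem}\label{th:haxell}
Let the vertices of a finite graph of maximum degree at most $d\ge1$ be partitioned into sets of size at least $2d$. Then some independent set contains one vertex from each part.
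\end{theorem}

\subsection{The partially observed system}
Consider $N\ge2$ \emph{cells} and $N+m$ \emph{cards}. A state is an injection $\sigma$ from cells to cards. The $m$ cards outside its range are \emph{idle}. The \emph{$m$-shuffle} is the Markov chain $(\sigma_t)$, with idle sets $(S_t)$ and a fixed initial state, whose step $t$ is as follows.
\begin{enumerate}[1.]
\item Mark a uniformly chosen card $z_t\in S_{t-1}$.
\item Choose $S_t$ uniformly among the $m$-sets of cards not containing $z_t$.
\item Replace the cards of $S_t\setminus S_{t-1}$, in their cells, by those of $S_{t-1}\setminus S_t$, according to a uniform bijection.
\end{enumerate}
The case $m=1$ is the random relabelling used by Feldheim \cite{F}.

The signal consists of $\sigma$ and of an independent family $a=(a^i_t)$ of cell-valued processes, the \emph{access process}. Walker $i$ observes
\begin{equation}\label{eq:obs}
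Y_t^i=\sigma_t(a_t^i).
\end{equation}

\begin{lemma}\label{lem:shuffle}
If $a$ is collision-free, so is $Y$. If $a_t^i$, given $a^i_{<t}$, is uniform on the cells other than $a_{t-1}^i$, then $Y_t^i$, given $a^i_{<t}$ and $\sigma_{<t}$, is uniform on the cards other than $Y_{t-1}^i$.
\end{lemma}

\begin{proof}
A card that lies in a cell at two consecutive times lies in the same cell. This gives the first assertion. For the second, a card in a cell other than $a^i_{t-1}$ stays there with probability $(N-1)/(N+m-1)$, and is then read with probability $1/(N-1)$. An idle card enters a cell with probability $N/(N+m-1)$. That cell is uniform, so the card is then read with probability $1/N$.
\end{proof}

We now fix the parameters. Let $\eps>0$ be a sufficiently small absolute constant, and set
\begin{gather*}
\Lambda=\lceil\log n\rceil,\qquad r=60\Lambda,\qquad H=1100r,\qquad m=4\lceil400\eps^{-1}\log n\rceil,\\
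N=n-m-2,\qquad G=\lfloor\eps N\rfloor,\qquad\Delta=\lfloor G/2\rfloor,\qquad B=N^2.
\end{gather*}
Let $L$ be the largest multiple of $r$ with $21(L+r)+14H\le N$. The number of walkers is
\[
k=21L=n-O(\log n).
\]

\subsection{Comments}
In $\Delta$ steps the shuffle mixes the cells that a walker has not read. Hence the access process only needs the right pattern of returns at lags up to $G$. Returns at lag $g$ will be shared by about $g$ consecutive walkers, which leads to a total cost of order $\sum_{g\le G}1/g$ empty vertices. The mixing costs $m=O(\log n)$ more, and the final correction costs two.

\section{The access process}\label{sec:access}

We identify the cells with $\Z_N$. The aim of this section is the following result.

\begin{proposition}\label{prop:access}
There are $\Z_N$-valued processes $a^i,\tilde a^i$, $1\le i\le k$, such that:
\begin{enumerate}[(i)]
\item the family $a$ is collision-free;
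\item if $|t-t'|\le G$, then $a_t^i=a_{t'}^i$ if and only if $\tilde a_t^i=\tilde a_{t'}^i$;
\item if $t\ge s+4B$, then $\tilde a_t^i$, given $a^i_{\le s}$ and $\tilde a^i_{<t}$, is uniform on the cells other than $\tilde a^i_{t-1}$.
\end{enumerate}
\end{proposition}

\subsection{Patterns of returns}
Let $\zeta=(\zeta_s)_{s\in\Z}$ take values in $\Z_N\setminus\{0\}$, and let $Z$ satisfy $Z_s-Z_{s-1}=\zeta_s$. Join $s$ and $s'$ when $Z_s=Z_{s'}$ and $|s-s'|\le G$. The connected components are the \emph{clusters} of $\zeta$. An integer is \emph{single} if its cluster is a singleton. The other clusters are called \emph{proper}.

A \emph{chain} is a set of at least two integers whose successive gaps lie in $[2,G]$. Its \emph{width} is its smallest gap minus one. Every proper cluster is a chain. Let $E(t)$ be the set of $s\in[t-L,t]$ belonging to a proper cluster whose width $w$ satisfies $w<r$ or $w\mid t-s$. We call $\zeta$ \emph{regular} if, for all $t\in\Z$,
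\begin{enumerate}[(R1)]
\item every cluster has at most $\Lambda$ elements;
\item at most $r/5$ integers in $(t-r,t]$ are not single;
\item $\sum|C|^2\le L/100$, the sum being over the proper clusters meeting $[t-2L,t]$;
\item $|E(t)|\le8r$.
\end{enumerate}
An i.i.d.\ sequence occasionally violates these conditions. The next lemma confines each violation to one walker. By \emph{block} $b$ we mean the interval $[bB,(b+1)B)$.

\begin{lemma}\label{lem:regular}
There are random sequences $\zeta,\zeta^1,\dots,\zeta^k$ such that:
\begin{enumerate}[(i)]
\item $\zeta$ is regular;
\item on each block, at most one of the $\zeta^i$ differs from $\zeta$;
\item each $\zeta^i$ is i.i.d.\ uniform on $\Z_N\setminus\{0\}$, and for even $b$ its restriction to the blocks after $b$ is independent of the restrictions of all $k+1$ sequences to the blocks up to $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix \ref{app:regular}.
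\end{proof}

\subsection{The construction}
Divide the walkers into $21$ \emph{groups} of $L$ consecutive walkers, indexed by $\Z_{21}$. Let $\rho(i)\in[0,L)$ be the rank of walker $i$ in its group. A \emph{slot} is a pair $(t,i)$ with $t\ge0$, and its \emph{position} is $t-\rho(i)$. Define
\[
\tilde a_t^i=\sum_{u=1}^t\zeta^i_{u-\rho(i)}.
\]
To define $a$ we must place a cell in every slot. We first let the cells advance by one walker per round. We then create the returns prescribed by $\zeta$, treat the walkers whose pattern differs from that of $\zeta$, and fill the slots left empty.

\begin{proof}[Proof of Proposition \ref{prop:access}]
All choices below are made by fixed deterministic rules, and instructions concerning slots at negative times are ignored. Clusters are those of $\zeta$ unless stated otherwise.

\medskip\noindent\textbf{Step 1. (Home slots).}
Give each group $L+r$ cells, divided into packs of $r$ cells numbered $0,\dots,L/r$. At least $14H$ cells remain, and we call them \emph{extra}. Divide each pack into five classes of size $r/5$, named even, odd, I, II and III.

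In each group, assign the cells of pack $p$ bijectively to the positions in
\[
q(L+r)+pr+[0,r),\qquad\text{for each }q\in\Z.
\]
By (R2) we can give every non-single position an even cell if $q$ is even, and an odd cell if $q$ is odd. Place the cell assigned to $s$ in all slots of the group with position $s$. These are its \emph{home slots}, and they occur at times $s,\dots,s+L-1$.

Two positions with the same cell differ by at least $L+1$, and by more than $2L$ if both are non-single. So a cell rests for at least one round between two passages through its group, and returns to a walker only after more than $G$ rounds. Home slots of cells of classes I, II and III have single positions.

\medskip\noindent\textbf{Step 2. (Proper clusters).}
For each proper cluster $C$ with $\max C\ge-L$ and each group $\alpha$, reserve $|C|^2$ cells of class I from each of the other $20$ groups, for the period $[\min C-1,\max C+L+G]$. Reservations with overlapping periods must use different cells. We make them in increasing order of $\min C$. Every earlier cluster whose period overlaps that of $C$ meets $[\min C-2L,\min C]$. By (R3), at most $20L/100$ cells of any group are needed at once, and so the reservations can be made.

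Fix $C$ and $\alpha$. Let $\ell=|C|$, let $w$ be the width of $C$, and cut $[0,L)$ into the nonempty intervals $I_j=[jw,(j+1)w)\cap[0,L)$. Form a graph on the pairs $(j,e)$, where $e$ is one of the $20\ell^2$ reserved cells. For $j\ne j'$, join $(j,e)$ and $(j',e')$ in either of two cases:
\begin{enumerate}[(a)]
\item $e=e'$, and the sets $C+I_j$ and $C+I_{j'}$ are at distance at most one;
\item $w\ge r$, the cells $e,e'$ belong to packs $p,p'$ of one group, and there are $\rho\in I_j$, $\rho'\in I_{j'}$ and $|d|<r$ with $\rho-pr\equiv\rho'-p'r+d\pmod{L+r}$.
\end{enumerate}
A vertex has at most $3\ell^2$ neighbours of type (a), namely three for each ordered pair of elements of $C$. In (b), fixing $(j,e)$ and $e'$ confines $\rho'$ to at most two intervals of total length less than $3w$, which meet at most seven of the $I_{j'}$. The maximum degree is therefore at most $10\ell^2$. Theorem \ref{th:haxell} gives an independent set $\{(j,e_j)\}_j$.

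For each $s\in C$ and each $j$ do the following.
\begin{itemize}
\item Place $e_j$ in the slots of group $\alpha$ with position $s$ and rank in $I_j$, removing the cell $f_s$ put there in Step 1. These slots occur at the times in $s+I_j$.
\item Remove $e_j$ from its home slots at all times within distance one of $s+I_j$.
\item If $w\ge r$, place $f_s$ in the home slots of $e_j$ at the times of $s+I_j$ other than the first and the last.
\end{itemize}
The time intervals in which a reserved cell is away from home are separated by at least one round. This follows from (a) and from the definition of the width.

The cell $f_s$ is given to no walker twice during $[s,s+L)$. Indeed, at time $s+\rho$, a home slot of a cell of pack $p$ has rank congruent to $s+\rho-pr-d$ modulo $L+r$, for some $d\in[0,r)$. Thus (b) excludes a repetition with different indices $j$, and Step 1 excludes one with the same index.

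\medskip\noindent\textbf{Step 3. (Exceptional slots).}
A slot $(t,i)$ with position $s$ is \emph{exceptional} if the clusters of $s$ for $\zeta^i$ and for $\zeta$ differ. In that case all slots of walker $i$ in the same $\zeta^i$-cluster are exceptional. By (R1), $\zeta^i$ then differs from $\zeta$ within distance $B$ of $s$. At a given time only four blocks can be involved, so each round has at most four exceptional slots.

Empty these slots and refill them in order of time. If $\tilde a^i_{t'}=\tilde a^i_t$ for some $t'\in[t-G,t)$ with $t'\ge0$, give $(t,i)$ the cell of $(t',i)$. Otherwise give it a cell of class II, from the group following that of $i$, which has not been used in an exceptional slot during $[t-G,t]$. Such a cell exists since $4(G+1)<L/5$. In both cases remove the cell from its home slots at times $t-1,t,t+1$.

By induction, two exceptional slots at most $G$ rounds apart have the same cell if and only if they have the same walker and the same value of $\tilde a$. Such slots are never in consecutive rounds.

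\medskip\noindent\textbf{Step 4. (Empty slots).}
The slots now empty are non-exceptional and have single positions. Those emptied in Step 2 at time $t$ come from positions $s\in E(t)\cup E(t+1)\cup\{t-L,t+1-L\}$, and each pair $(\alpha,s)$ accounts for at most three. Step 3 adds at most twelve. By (R4), each round has at most $63(16r+2)+12\le H$ empty slots.

Treat them in order of time. In an empty slot $(t,i)$ place a cell $e$ of class III from the group following that of $i$, and replace $e$ by extra cells in the home slots that it occupies at times $t-1,t,t+1$. We choose $e$ so that:
\begin{itemize}
\item it has not filled an empty slot during $[t-2,t]$;
\item it has not been given to walker $i$ during $[t-G,t]$;
\item each walker owning one of those home slots has so far received extra cells at most $H$ times from time $t-G-1$ on.
\end{itemize}
At most $3H(G+3)$ placements of extra cells have been made from time $t-G-1$ on. So the last condition excludes at most $3(G+3)$ walkers, hence at most $9(G+3)$ cells. In total we exclude at most $3H+G+9(G+3)<L/5$ cells, and $e$ exists.

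For each home slot concerned, choose an extra cell that has not been used from time $t-2$ on, and has not been given to that walker from time $t-G-1$ on. This excludes at most $12H+H$ of the extra cells.

\medskip\noindent\textbf{Step 5. (Verification).}
Every slot now has a cell, and no cell is in two slots at the same time. Each step ensures that a cell used in two consecutive rounds passes from a walker $i$ to walker $i+1$. This proves (i).

A walker in group $\alpha$ receives six disjoint kinds of cells:
\begin{enumerate}[1.]
\item cells of group $\alpha$, in their home slots;
\item even or odd cells of other groups, as in Step 2;
\item cells of class III from group $\alpha+1$;
\item extra cells;
\item cells of class I from other groups;
\item cells of class II from group $\alpha+1$.
\end{enumerate}
The first four kinds occupy its non-exceptional slots with single positions, and none is repeated within $G$ rounds. For the second kind we use here that two non-single positions with the same cell differ by more than $2L$. The fifth kind occupies its other non-exceptional slots. The cell is constant on each cluster, and the reservations prevent its use for another cluster within $G$ rounds. The sixth kind was treated in Step 3. This proves (ii).

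Finally, by (R1), the process $a$ up to time $s$ is determined by the $k+1$ sequences up to position $s+B$. If $t\ge s+4B$, the block of $t-\rho(i)$ comes at least two blocks after that of $s+B$. So (iii) follows from Lemma \ref{lem:regular}(iii).
\end{proof}

\section{The filter}\label{sec:filter}

We now estimate \eqref{eq:proj} for the observations \eqref{eq:obs}, with $a$ given by Proposition \ref{prop:access}. The estimate must hold after every observed past, however unlikely. We therefore need a multiplicative form of mixing that survives conditioning on the observations.

\begin{lemma}\label{lem:forget}
Fix cells $e_1,\dots,e_\Delta$ and cards $y_1,\dots,y_\Delta$, and put
\[
M(\sigma,\sigma')=\PP\bigl(\sigma_t(e_t)=y_t\text{ for }1\le t\le\Delta,\ \sigma_\Delta=\sigma'\bigm|\sigma_0=\sigma\bigr).
\]
If a permutation $\theta$ of the cells fixes $e_1,\dots,e_\Delta$, then for all states $\sigma,\sigma'$,
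\[
M(\sigma,\sigma'\circ\theta)\le(1+n^{-9})M(\sigma,\sigma').
\]
\end{lemma}

\begin{proof}
See Appendix \ref{app:forget}.
\end{proof}

\begin{proposition}\label{prop:filter}
For every walker $i$, every $t\ge5B$ and every card $y$, almost surely
\[
\PP(Y_t^i=y\mid Y^i_{<t})=\bigl(1+O(n^{-8})\bigr)\frac{\ind_{\{y\ne Y^i_{t-1}\}}}{N+m-1}.
\]
\end{proposition}

\begin{proof}
We drop the index $i$, and call $(b\Delta,(b+1)\Delta]$ \emph{period} $b$. By Proposition \ref{prop:access}(ii) there is a permutation $\theta_b$ of the cells with $a=\theta_b\tilde a$ on periods $b$ and $b+1$. Choose it as a function of $(a,\tilde a)$ on these periods. Let $a^{(b)}$ equal $a$ up to the end of period $b+1$, and $\theta_b\tilde a$ afterwards.

Condition on $(a,\tilde a)$. The sequences $a^{(b-1)}$ and $a^{(b)}$ agree up to the end of period $b$. Afterwards $a^{(b)}=\theta a^{(b-1)}$, where $\theta=\theta_b\theta_{b-1}^{-1}$ fixes every cell read in period $b$. Fix a sequence of observations extending beyond that period. By the Markov property, its probability under $a^{(b-1)}$ has the form
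\[
\sum_{\sigma,\sigma'}f(\sigma)M(\sigma,\sigma')h(\sigma'),
\]
where $f,h\ge0$ account for the observations before and after period $b$. The transitions of the shuffle are invariant under permutations of the cells. So the probability under $a^{(b)}$ is the same sum with $h(\sigma'\circ\theta)$ in place of $h(\sigma')$. By Lemma \ref{lem:forget}, each of the two sums is at most $1+n^{-9}$ times the other.

Let $b$ be the largest integer with $(b+2)\Delta+4B\le t$. After $O(N)$ of these comparisons we pass from $a^{(b)}$ to a sequence equal to $a$ on $[0,t]$. Now average over $(a,\tilde a)$. The laws of $Y_{\le t}$ under $a$ and under $a^{(b)}$ agree pointwise up to a factor $1+O(n^{-8})$, and hence so do the laws of $Y_{<t}$. By Proposition \ref{prop:access}(iii) and Lemma \ref{lem:shuffle}, under $a^{(b)}$ the law of $Y_t$ given $Y_{<t}$ is exactly uniform on the cards other than $Y_{t-1}$. Taking ratios proves the claim.
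\end{proof}

\section{The exact coupling}\label{sec:exact}

\begin{theorem}\label{th:main}
There is an absolute constant $c_0$ such that, for all $n\ge3$, the largest number of walkers in an avoidance coupling on $K_n$ lies between $n-c_0\log n$ and $\lceil n-\log n\rceil$. The same holds on $K_n^*$.
\end{theorem}

The upper bound is \cite[Theorem 1.2]{BS}. For the lower bound, we first add two cards, which a walker may occasionally take in place of its own. We then choose the probabilities of these switches so that \eqref{eq:proj} becomes uniform. A switch perturbs later predictions, so we must finally check that the errors do not grow.

\begin{proof}
\textbf{Step 1. (Offers).}
Discard the first $5B$ rounds of $Y$. Use $Y$ as the access process of an independent $2$-shuffle with $n-2$ cells. Its $n$ cards are the vertices of $K_n$. Write $S_t$ for its idle sets and $v^i_t$ for the new observations, which are collision-free by Lemma \ref{lem:shuffle}.

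Fix a walker $i$, drop its index, and put $W_t=(v_t,S_t)$. If $Y$ were a simple random walk, $W$ would be a Markov chain. Let $Q$ be its kernel. By Proposition \ref{prop:filter},
\begin{equation}\label{eq:W}
\PP(W_t=\cdot\mid W_{<t})=\bigl(1+O(n^{-8})\bigr)Q(W_{t-1},\cdot).
\end{equation}
The kernel $Q$ is invariant under relabelling of the vertices. From any state $(v,S)$, the next state $(v',S')$ has $v'$ uniform on the vertices other than $v$. Moreover, for sets $\Gamma$ of at most two vertices,
\begin{gather}
Q(\Gamma\subset S')=O(n^{-|\Gamma|}),\qquad Q(v'=y,\ \Gamma\subset S')=O(n^{-1-|\Gamma|}),\label{eq:Qup}\\
Q(v'=y,\ z\in S')\ge cn^{-2}\qquad\text{if }y\notin\{v,z\}.\label{eq:Qlow}
\end{gather}
Indeed, after the shuffle has moved, $v'$ is uniform on $n-3$ cards, which gives \eqref{eq:Qup}. For \eqref{eq:Qlow}, with probability at least $c/n$ we have $S'=\{z,z'\}$ for some $z'\notin S\cup\{v,y,z\}$. The card $y$ is then in a cell. It is in the cell last read only if $z=v$ and $y$ replaces $v$, which has conditional probability at most $1/2$.

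Let $(J_t)$ be i.i.d.\ and independent of everything else, with $\PP(J_t=0)=1/2$ and $\PP(J_t=j)=1/(2k)$ for $1\le j\le k$. Walker $i$ has a \emph{ticket} at time $t\ge4$ if $J_t=i$ and $J_{t-1}=J_{t-2}=0$. This has probability $1/(8k)\asymp n^{-1}$. Any two tickets are at least three rounds apart.

The ticket holder is \emph{offered} the vertex $z$ if $z\in S_{t-1}\cap S_t\cap S_{t+1}$. There is at most one such vertex, since the marked card always leaves the idle set. We shall let $X_t=v_t$, unless the walker accepts an offer, in which case $X_t=z$. Whichever offers are accepted, the family $X$ is collision-free, and $v_t\ne X_{t-1}$.

\medskip\noindent\textbf{Step 2. (Acceptance probabilities).}
Suppose that $X_{<t}$ has been defined. Fix a value $x_{<t}$ of positive probability, write $x=x_{t-1}$, and for distinct vertices $y,z\ne x$ put
\begin{gather*}
p_t=\frac{\PP(X_{<t}=x_{<t})}{n-1},\qquad g_t(y)=\PP(X_{<t}=x_{<t},\ v_t=y),\\
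q_t(y,z)=\PP(X_{<t}=x_{<t},\ v_t=y,\ z\text{ is offered at time }t).
\end{gather*}
The average of $g_t(y)$ over $y\ne x$ is $p_t$. We shall prove by induction that
\begin{align}
g_t(y)&=\bigl(1+O(n^{-4})\bigr)p_t,&&t\ge1,\label{eq:g}\\
q_t(y,z)&\ge cn^{-4}p_t,&&t\ge4.\label{eq:q}
\end{align}
For $t\ge4$, on the event defining $q_t(y,z)$, let the walker accept the offer, using an independent coin, with probability
\[
\frac{(g_t(y)-g_t(z))^+}{(n-1)\,q_t(y,z)}.
\]
By \eqref{eq:g} and \eqref{eq:q} this is $O(n^{-1})$, so it is at most one. It gives
\begin{equation}\label{eq:exact}
\PP(X_{<t}=x_{<t},\ X_t=y)=g_t(y)-\frac1{n-1}\sum_{z\ne x}\bigl(g_t(y)-g_t(z)\bigr)=p_t.
\end{equation}
Thus $(X_t)_{t\ge3}$ is a simple random walk on $K_n$.

\medskip\noindent\textbf{Step 3. (The induction).}
For $t\le4$ we have $X_{<t}=v_{<t}$, and \eqref{eq:g} follows from \eqref{eq:W}. From earlier times we shall use only the consequence
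\[
g_{t-j}(x_{t-j})\asymp n^jp_t,\qquad j=1,2,3.
\]
Its constants do not depend on those in \eqref{eq:g} and \eqref{eq:q} once $n$ is large, so no constant grows with $t$. Note also that $X_{\le u}$ is a function of $W_{\le u+1}$, $J_{\le u}$ and the coins up to time $u$.

For \eqref{eq:q}, a ticket at time $t$ excludes switches at times $t-1$ and $t-2$. The ticket is independent of $W$ and $X_{\le t-3}$. Start from the event $\{X_{\le t-3}=x_{\le t-3},\ v_{t-2}=x_{t-2}\}$, whose probability is of order $n^2p_t$. Then require successively
\[
\{v_{t-1}=x,\ z\in S_{t-1}\},\qquad\{v_t=y,\ z\in S_t\},\qquad\{z\in S_{t+1}\}.
\]
By \eqref{eq:W} and \eqref{eq:Qlow}, their conditional probabilities are at least $cn^{-2}$, $cn^{-2}$ and $cn^{-1}$. Multiplying by the probability of the ticket gives \eqref{eq:q}.

For \eqref{eq:g} with $t\ge5$, it suffices to bound the oscillation of $g_t(y)$ over $y\ne x$. Let $\mathcal E=\{X_{\le t-2}=x_{\le t-2}\}$. Then
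\begin{align*}
g_t(y)={}&\PP(\mathcal E,\ v_{t-1}=x,\ v_t=y)-\PP(\mathcal E,\ \text{switch from $x$ at time }t-1,\ v_t=y)\\
&+\PP(\mathcal E,\ \text{switch to $x$ at time }t-1,\ v_t=y).
\end{align*}
By \eqref{eq:W}, the first term has oscillation $O(n^{-8})p_t$. Each of the other two requires:
\begin{itemize}
\item a ticket at time $t-1$, together with $X_{\le t-4}=x_{\le t-4}$ and $v_{t-3}=x_{t-3}$;
\item $v_{t-2}=x_{t-2}$, $S_{t-2}\cap S_{t-1}=\{z\}$ for some $z$, and $v_{t-1}=x$ or $z=x$, respectively;
\item a successful coin, whose probability does not depend on $W_t$;
\item $v_t=y$ and $z\in S_t$.
\end{itemize}
The first requirement has probability $O(n^2p_t)$. By \eqref{eq:Qup}, the second has conditional probability $O(n^{-3})$, and $O(n^{-4})$ if we also ask that $y\in S_{t-1}\cup\{v_{t-1}\}$. The last always has conditional probability $O(n^{-2})$. For $y\notin S_{t-1}\cup\{v_{t-1}\}$, by symmetry of $Q$, it is independent of $y$ up to a factor $1+O(n^{-8})$. The oscillation of each of the two terms is therefore
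\[
O(n^2p_t)\,n^{-2}\bigl(n^{-3}n^{-8}+n^{-4}\bigr)=O(n^{-4})p_t.
\]
This proves \eqref{eq:g}.

Carrying out Steps 2 and 3 for every walker gives an avoidance coupling of $k=n-O(\log n)$ walkers on $K_n$. Small $n$ are covered by increasing $c_0$. On $K_n^*$, as in \cite{AHMWW}, let all walkers stay put in a round with probability $1/n$, independently, and otherwise perform the next round of the coupling on $K_n$.
\end{proof}

The theorem also settles the order of the error term in the one-site problem of \cite{AHMWW}. A \emph{$1$-avoidance coupling} consists of $k$ sequences $(\xi^i_t)_t$, each i.i.d.\ Bernoulli$(p)$, with $\xi_t^i\xi_t^j=\xi_{t+1}^i\xi_t^j=0$ for $i<j$.

\begin{corollary}
As $k\to\infty$, the supremum of the values $p$ for which a $1$-avoidance coupling of $k$ sequences exists is $k^{-1}-\Theta(k^{-2}\log k)$.
\end{corollary}

\begin{proof}
By \cite[Theorem 1.1]{BS}, any such $p$ satisfies $p(1-p\log p)\le1/k$. Conversely, record the visits to one vertex in an avoidance coupling of $k$ walkers on $K_n^*$, with $n=k+O(\log k)$.
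\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:regular}}\label{app:regular}

\noindent\textbf{Step 1. (Violations are rare).}
Suppose first that $\zeta$ is i.i.d.\ uniform. By successive conditioning, the probability that $Z$ is constant on each of some disjoint finite chains $C$ is at most $\prod_C(N-1)^{1-|C|}$. Since $G/(N-1)\le2\eps$, the probability that $Z$ is constant on some chain of size $\Lambda+1$ starting at a given point is at most $(2\eps)^\Lambda\le n^{-6}$. In the same way all clusters are almost surely finite. Expanding the product, we get for any $\phi\ge0$
\begin{equation}\label{eq:product}
\EE\prod_{C\text{ proper cluster}}(1+\phi(C))\le\exp\Bigl(\sum_{C\text{ finite chain}}\phi(C)(N-1)^{1-|C|}\Bigr).
\end{equation}
At most $\ell G^{\ell-1}$ chains of size $\ell$ contain a given point. Fix $t$.

For (R2), take $\phi(C)=e^{|C|}$ on the chains meeting $(t-r,t]$, and zero otherwise. The exponent in \eqref{eq:product} is at most $r\sum_{\ell\ge2}\ell e^\ell(2\eps)^{\ell-1}\le r/10$. By Markov's inequality, (R2) fails at $t$ with probability at most $e^{-r/10}\le n^{-6}$.

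For (R3), take $\phi(C)=e^{|C|^2/\Lambda^2}-1\le2|C|^2/\Lambda^2$ on the chains of size at most $\Lambda$ meeting $[t-2L,t]$. The exponent is at most $L/(200\Lambda^2)$. So the clusters of size at most $\Lambda$ violate (R3) at $t$ with probability at most $e^{-L/(200\Lambda^2)}\le n^{-6}$.

For (R4), take $\phi(C)=e^{|C|}$ on the chains which, as clusters, would contribute to $E(t)$. Up to translation there are at most $\ell G^{\ell-2}$ chains of size $\ell$ and width $w$. Each has at most $2\ell L(\ind_{\{w<r\}}+1/w)$ contributing translates. Summing over $w$, the exponent is at most
\[
\frac{4rL}{N-1}\sum_{\ell\ge2}\ell^2e^\ell(2\eps)^{\ell-2}\le7r.
\]
So (R4) fails at $t$ with probability at most $e^{-r}$.

Call the pair of words on two consecutive blocks \emph{bad} if $Z$ is constant on a chain of size $\Lambda+1$ inside these blocks, or if one of (R2)--(R4) fails at one of their $B$ middle points. This depends only on the two words, because $2L+(\Lambda+1)G<B/2$. A sequence with no bad pair is regular. A uniform pair is bad with probability $\delta\le5Bn^{-6}$, so $2k\sqrt\delta<1$.

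\medskip\noindent\textbf{Step 2. (The coupling).}
Let $\mathcal B$ be a set of words of uniform measure $\beta<1/k$. Draw a common word uniformly outside $\mathcal B$, and give it to all walkers. With probability $k\beta$, choose one walker uniformly and replace its word by a uniform element of $\mathcal B$. Then each walker has a uniform word, and at most one differs from the common word.

Call a word \emph{unsafe} if it forms a bad pair with a uniform left neighbour, or with a uniform right neighbour, with probability greater than $\sqrt\delta$. Unsafe words have measure at most $2\sqrt\delta$. Apply the above procedure independently on the even blocks, with $\mathcal B$ the set of unsafe words. Then apply it conditionally independently on the odd blocks, with $\mathcal B$ the set of words forming a bad pair with one of the two neighbouring common words. This set also has measure at most $2\sqrt\delta$.

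The common words form $\zeta$, and the words of walker $i$ form $\zeta^i$. Properties (i) and (ii) are immediate. The word of walker $i$ on an odd block is uniform given all the even blocks and the other odd blocks. For even $b$, everything up to block $b$ is constructed without reference to later blocks. This gives (iii). \qed

\section{Proof of Lemma \ref{lem:forget}}\label{app:forget}

Let $A=\{e_1,\dots,e_\Delta\}$, let $U$ be the set of the other cells, and put $u=|U|$. Write $h_t=\sigma_t|_A$ and $D_t=\sigma_t(U)$. Start the shuffle at $\sigma$. Let $\Omega_0$ be the event that the prescribed cards are read, that $h_\Delta=\sigma'|_A$, and that $S_\Delta$ is the idle set of $\sigma'$. We may assume $\PP(\Omega_0)>0$. It suffices to show that, given $\Omega_0$, each of the $u!$ values of $\sigma_\Delta|_U$ has probability $(1+O(n^{-10}))/u!$.

We condition on all that happens in $A$ and then use Fourier analysis on the symmetric group, following the method of Diaconis and Shahshahani \cite{DS}.

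\medskip\noindent\textbf{Step 1. (Records).}
Generate the replacements at step $t$ from a uniform bijection $\varphi_t\colon S_t\to S_{t-1}$, as follows. The \emph{trail} of $y\in S_t\setminus S_{t-1}$ is the sequence $y,\varphi_t(y),\varphi_t^2(y),\dots$, stopped at its first element outside $S_t$. That element replaces $y$. By symmetry this produces a uniform bijection, as required.

The \emph{record} consists of all $h_t$, all marked cards $z_t$, the trails at each step $t$ that start in $h_{t-1}(A)$, and $S_\Delta$. It determines whether $\Omega_0$ occurs. Let $\nu_t$ be the number of non-final elements of the recorded trails of step $t$. For $1\le t<\Delta$, let $F_t$ consist of these elements, of the non-initial elements of the recorded trails of step $t+1$, and of $z_{t+1}$.

Sets $S_1,\dots,S_{\Delta-1}$ are compatible with a possible record exactly when
\begin{equation}\label{eq:compatible}
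F_t\subset S_t,\qquad S_t\cap\bigl(h_t(A)\cup\{z_t\}\bigr)=\varnothing,\qquad1\le t<\Delta.
\end{equation}
Their joint probability with the record is then
\[
\prod_{t=1}^\Delta\frac1m\binom{N+m-1}{m}^{-1}\frac{(m-\nu_t)!}{m!},
\]
which depends only on the record. So, given the record, the $S_t$ are independent and uniform subject to \eqref{eq:compatible}. Given these sets as well, the cards of $O_t=S_t\cap D_{t-1}$ are replaced according to independent uniform bijections.

Call the record \emph{light} if $|F_t|\le m/2$ for at least $\Delta/2$ values of $t$. Since $|F_t|\le\nu_t+\nu_{t+1}+1$, any other record has $\sum_t\nu_t\ge m\Delta/10$. Now $\nu_t\le|S_t\cap(h_{t-1}(A)\cup S_{t-1})|$. Given the past and $z_t$, the right side is hypergeometric with mean at most $\eps m$, so $e^{\nu_t}$ has conditional expectation at most $e^{2\eps m}$. Hence
\begin{equation}\label{eq:heavy}
\PP(\text{the record is not light})\le e^{-m\Delta/12}.
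\end{equation}

\medskip\noindent\textbf{Step 2. (A spectral estimate).}
Let $|D|=u$. Consider the irreducible unitary representation of $\Sym(D)$ indexed by a partition $\lambda$, and put $j=u-\lambda_1$. For $O\subset D$, let $P_O$ be the orthogonal projection given by averaging over $\Sym(O)$. We claim that, for a uniform $p$-subset $O$,
\begin{equation}\label{eq:spectral}
\EE P_O\le\Bigl(1-\frac j{2u}\Bigr)^{p-1}\mathrm{Id}.
\end{equation}
We use two classical facts; see \cite[Chapter I]{M}. The sum of all transpositions acts as the sum of the contents of the boxes of $\lambda$, the content being column minus row. Also, by Pieri's rule, the range of $P_O$ is a sum of irreducible representations $\mu$ of $\Sym(D\setminus O)$ such that $\lambda/\mu$ has $p$ boxes, in distinct columns.

Let $T$ be the sum of the transpositions between $O$ and $D\setminus O$. On the component $\mu$ it acts as the total content of $\lambda/\mu$ minus $\binom p2$, which is at most
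\[
\sum_{l=1}^p(\lambda_1-l)-\binom p2=p(\lambda_1-p).
\]
Averaging over $x\in D\setminus O$, we get for $1\le p<u$
\[
\EE_xP_{O\cup\{x\}}=\frac1{p+1}\Bigl(1+\frac T{u-p}\Bigr)P_O\le\Bigl(1-\frac{pj}{(p+1)(u-p)}\Bigr)P_O\le\Bigl(1-\frac j{2u}\Bigr)P_O.
\]
Induction on $p$ gives \eqref{eq:spectral}.

\medskip\noindent\textbf{Step 3. (Mixing given a light record).}
Condition on a light record. Let $f_t$ be the law of $\sigma_t|_U$ given also $S_t$, regarded as a vector in $\ell^2$ of the bijections $U\to D_t$. This space is a regular representation, so its isotypic components for $\Sym(U)$ and for $\Sym(D_t)$ coincide. Let $f_t^\lambda$ be the component of $f_t$ indexed by $\lambda$, with $j=u-\lambda_1\ge1$.

By Step 1, $f_t$ is obtained from $P_{O_t}f_{t-1}$ by relabelling the cards and averaging over $S_{t-1}$. Relabelling is an isometry commuting with $\Sym(U)$. Therefore
\[
\EE\|f_t^\lambda\|^2\le\EE\langle f_{t-1}^\lambda,P_{O_t}f_{t-1}^\lambda\rangle\le\EE\|f_{t-1}^\lambda\|^2.
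\]

Suppose that $|F_t|\le m/2$, and fix $S_{t-1}$. The set $S_t\setminus F_t$ is a uniform sample of at least $m/2$ cards, drawn from $D_{t-1}\setminus F_t$ together with at most $m$ cards of $S_{t-1}$. At least $m/4$ of them lie in $D_{t-1}$, except with probability at most $2^m(2m/N)^{m/4}\le e^{-m}$.

Given that their number is $q\ge m/4$, we can couple $O_t$ so that it contains a uniform $(m/4)$-subset $O$ of $D_{t-1}$. To do so, extend $O\setminus F_t$ uniformly to a $q$-subset of $D_{t-1}\setminus F_t$, and add $F_t\cap D_{t-1}$. Then $P_{O_t}\le P_O$. By \eqref{eq:spectral}, this step multiplies the expected squared norm by at most
\[
e^{-mj/(9u)}+e^{-m}\le e^{-mj/(10u)}.
\]

There are at least $\Delta/2$ such steps, and $S_\Delta$ is fixed by the record. Hence $\|f_\Delta^\lambda\|\le e^{-jm\Delta/(40N)}\|f_0^\lambda\|$. Let $d_\lambda$ be the dimension of $\lambda$. The $\lambda$-component of a point mass has norm $d_\lambda/\sqrt{u!}$, so by the Cauchy--Schwarz inequality $u!\,\|f_\Delta^\lambda\|_\infty\le d_\lambda^2e^{-jm\Delta/(40N)}$. Counting standard tableaux by their first row gives $\sum_{\lambda_1=u-j}d_\lambda^2\le\binom uj^2j!\le N^{2j}$. By the choice of $m$,
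\begin{equation}\label{eq:light}
\|u!\,f_\Delta-1\|_\infty\le\sum_{j\ge1}N^{2j}e^{-jm\Delta/(40N)}\le n^{-10}.
\end{equation}

\medskip\noindent\textbf{Step 4. (A lower bound for $\PP(\Omega_0)$).}
We construct injections $h_0,\dots,h_\Delta$ on $A$, with the prescribed endpoints and readings, such that:
\begin{itemize}
\item at most $11$ entries change at each step;
\item no card is in different cells at consecutive times;
\item cards entering at step $1$ belong to $S_0$, and cards leaving at step $\Delta$ belong to $S_\Delta$.
\end{itemize}
Choose an injection whose range is disjoint from those of $h_0$ and $h_\Delta$. Go from $h_0$ to it and then to $h_\Delta$, changing at most three entries per step. Since $|A|\le\Delta$, this gives a path $g_0,\dots,g_\Delta$ with the second property, which we may take constant during the first three and the last three steps.

For $1\le t<\Delta$ set $h_t(e_t)=y_t$. In every other cell $e$ set $h_t(e)=g_t(e)$, unless $g_t(e)$ is one of the cards read at times $t-1,t,t+1$; in that case leave a blank. Fill the blanks one by one with cards that do not appear at times $t-1,t,t+1$. Take them from $S_0$ if $t=1$, and from $S_\Delta$ if $t=\Delta-1$. This is possible because $3\Delta<N$ and each $h_t$ differs from $g_t$ in at most four entries.

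The three properties now hold, unless a prescribed reading conflicts with an adjacent reading or with an endpoint. Such a conflict is excluded by $\PP(\Omega_0)>0$.

The shuffle follows this path if the following happens. For $t<\Delta$, the set $S_t$ avoids $h_t(A)$ and contains the at most $22$ cards that leave at step $t$ or enter at step $t+1$. The set $S_\Delta$ is the prescribed one. At each step, the at most $11$ replacements in $A$ are the right ones.

For $t<\Delta$ the admissible sets form a fraction at least $n^{-22}e^{-\eps m}$ of all $m$-sets. Every $m$-set other than $S_{t-1}$ has conditional probability at least $m^{-1}\binom{N+m}m^{-1}$. Discarding $S_{t-1}$ and the prescribed $S_\Delta$ from the admissible sets, each step $t<\Delta$ succeeds with probability at least $n^{-23}e^{-\eps m}$. The last step then succeeds with probability at least $n^{-m-1}$. Thus
\begin{equation}\label{eq:lower}
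\PP(\Omega_0)\ge n^{-24\Delta}e^{-\eps m\Delta}.
\end{equation}

\medskip\noindent\textbf{Step 5. (Conclusion).}
We have $u!\le n^{3\Delta/\eps}$. By \eqref{eq:heavy}, \eqref{eq:lower} and the choice of $m$,
\[
u!\,\PP(\text{the record is not light}\mid\Omega_0)\le\exp\Bigl(-\Delta\Bigl(\frac m{13}-\Bigl(24+\frac3\eps\Bigr)\log n\Bigr)\Bigr)\le n^{-10}.
\]
Together with \eqref{eq:light}, this proves the lemma. \qed

\begin{thebibliography}{9}

\bibitem{AHMWW} O.~Angel, A.~E.~Holroyd, J.~Martin, D.~B.~Wilson and P.~Winkler. Avoidance coupling. \emph{Electron. Commun. Probab.} 18, 2013. arXiv:1112.3304.

\bibitem{BCC} E.~Bandini, A.~Calvia and K.~Colaneri. Stochastic filtering of a pure jump process with predictable jumps and path-dependent local characteristics. \emph{Stochastic Process. Appl.} 151, 2022.

\bibitem{BP} E.~Bates and M.~Podder. Avoidance couplings on non-complete graphs. \emph{Random Structures Algorithms} 59, 2021. arXiv:2001.11524.

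\bibitem{BS} E.~Bates and L.~Sauermann. An upper bound on the size of avoidance couplings. \emph{Combin. Probab. Comput.} 28, 2019. arXiv:1712.00210.

\bibitem{DS} P.~Diaconis and M.~Shahshahani. Generating a random permutation with random transpositions. \emph{Z. Wahrsch. Verw. Gebiete} 57:159--179, 1981.

\bibitem{F} O.~N.~Feldheim. Monotonicity of avoidance coupling on $K_N$. \emph{Combin. Probab. Comput.} 26, 2017. arXiv:1410.5032.

\bibitem{H} P.~E.~Haxell. A note on vertex list colouring. \emph{Combin. Probab. Comput.} 10:345--347, 2001.

\bibitem{I} E.~J.~Infeld. Uniform avoidance coupling of simple random walks. arXiv:1610.03418, 2016.

\bibitem{M} I.~G.~Macdonald. \emph{Symmetric Functions and Hall Polynomials}. Second edition, Oxford University Press, 1995.

\end{thebibliography}
\end{document}
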